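\documentclass[DIV=13]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,mathtools,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\Ee}{\mathrm{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\setlist{itemsep=0.2ex,parsep=0.4ex}
\title{Orlicz-admissibility by a category argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
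\noindent\textbf{Abstract.}
Preu\ss ler and Schwenninger proved that a control operator whose input map is weakly compact on the continuous functions is admissible with respect to an Orlicz space. We give a short proof in which Baire's theorem replaces the duality theory. The argument also reproves the later theorem of Arora, Preu\ss ler and Schwenninger that $\Ll^\infty$-admissibility implies Orlicz-admissibility. In addition, we show that weak compactness is not needed if the state space contains no copy of $c_0$. This answers a question on spaces of finite cotype and gives the structured form of Baillon's theorem under Baillon's original hypothesis.
\end{abstract}

\section{Introduction}

An estimate for a linear evolution equation in terms of the supremum norm of the input gives no credit to inputs that act only for a short time. An estimate in an Orlicz norm does. The difference matters for perturbation theory, for continuity of mild solutions and for input-to-state stability, so one would like to know when the first kind of estimate implies the second.

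Let $X$ and $U$ be Banach spaces, let $T$ be a $\Cc_0$-semigroup on $X$ with generator $A$ and extrapolation space $X_{-1}$, and let $B\in\LL(U,X_{-1})$. The mild solution of $\dot x=Ax+Bu$, $x(0)=0$, at time $t$ is
\[
  \Phi_tu\coloneqq\int_0^tT(t-s)Bu(s)\dd s\in X_{-1}.
\]
Given a space $\mathrm Z$ of integrable functions $[0,1]\to U$, one calls $B$ \emph{$\mathrm Z$-admissible} if $\Phi_1$ maps $\mathrm Z$ boundedly into $X$. The admissibility is \emph{zero-class} if the norm of $\Phi_t\colon\mathrm Z([0,t];U)\to X$ tends to zero as $t\searrow0$. We prove the following.

\begin{theorem}[Theorems \ref{thm:Linfty}, \ref{thm:wc} and \ref{thm:c0}]\label{thm:intro}
Assume one of the following conditions:
\begin{enumerate}[label=\alph*\textup{)}]
  \item $B$ is $\Cc$-admissible and $\Phi_1\colon\Cc([0,1];U)\to X$ is weakly compact;
  \item $B$ is $\Ll^\infty$-admissible;
  \item $B$ is $\Cc$-admissible and $X$ has no subspace isomorphic to $c_0$.
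\end{enumerate}
Then there is a Young function $F$ for which $B$ is $\Ll_F$-admissible, and hence $\Ee_F$-admissible. Moreover, $B$ is zero-class $\Ll^\infty$-admissible and zero-class $\Cc$-admissible.
\end{theorem}

Case a) is the main theorem of Preu\ss ler and Schwenninger \cite[Thm.~3.7]{PS}, and our purpose is to give a simpler proof of it. There are three steps. Weak compactness forces $\Phi_1u\in X$ for every bounded measurable $u$. Baire's theorem then shows that $\Phi_1u$ is small if $\norm u_\infty\le1$ and $u$ vanishes outside a set of small measure. Finally, the Orlicz estimate follows by cutting an unbounded input into its level sets.

\subsection{Literature overview}

Orlicz-admissibility was linked to integral input-to-state stability in \cite{JNPS}. Whether it follows from $\Ll^\infty$-admissibility was asked in \cite[Question~24]{JSZ}. These two articles settle the question for certain diagonal and analytic semigroups.

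The proof of case a) in \cite{PS} works on the dual side. The sun duality theorem of \cite{AS} provides an operator $X^\odot\to\Ll^1([0,1];U')$, which is shown to be weakly compact by Gantmacher's theorem and the Dinculeanu--Singer representation. The theorems of Dunford--Pettis and de la Vall\'ee Poussin give an Orlicz bound for this operator, and H\"older's inequality for complementary Young functions carries the bound back to $\Phi_1$. Spaces of nontrivial type are treated separately in \cite[Thm.~3.17]{PS}, by means of (V*) sets.

Case b), with $\Ee_F$ in the conclusion, is due to Arora, Preu\ss ler and Schwenninger \cite[Prop.~2.1]{APS}. Their proof builds on the duality criterion \cite[Thm.~3.4]{PS}, to which it adds the Grothendieck property of $\Ll^\infty([0,1])$ and a scalarization lemma for uniform integrability. Our proof of a) and b) needs none of the tools listed so far.

Case c) appears to be new. It was known for $X$ reflexive or of nontrivial type, and under the additional assumption that $\Cc([0,1];U)$ has Pe\l czy\'nski's property (V); see \cite[Cor.~3.8, Thm.~3.17, Cor.~3.11]{PS}. The case of finite cotype was left open in \cite[Rem.~3.18]{PS}.

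The techniques we use are classical. Lemma~\ref{lem:baire} is Saks' category proof of the Vitali--Hahn--Saks theorem \cite{Saks}, carried out for bounded functions instead of sets. The Young function in Lemma~\ref{lem:young} is built as in the usual proof of de la Vall\'ee Poussin's theorem. The use of the Bessaga--Pe\l czy\'nski theorem in case c) follows a standard pattern from the theory of vector measures; cf.\ \cite[Chs.~I, II]{DU}. Related continuity properties of the representing measures of operators on vector-valued continuous functions go back to Batt and Berg \cite{BB} and Dobrakov \cite{Dob}. What shortens the proof is the observation that the resolvent of $A$ makes Saks' argument directly applicable to $\Phi_1$.

\subsection{Structure of the paper}

Section~\ref{sec:lemmas} contains two lemmas on operators defined on $\Ll^1$; no semigroup is involved there. Section~\ref{sec:main} deduces Theorem~\ref{thm:intro}, and the proof of cases a) and b) is complete at the end of Section~\ref{sec:wc}. Section~\ref{sec:appl} treats mild solutions and Baillon's theorem. In the appendix, the duality criterion of \cite{PS} is recovered as a consequence.

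\subsection{Terminology and notation}

The symbols $\Cc$ and $\Ll^p$ stand for $\Cc([0,1];U)$ and the Bochner space $\Ll^p([0,1];U)$. We write $\ball_W$ for the closed unit ball of a Banach space $W$, and $\chi_E$ and $\abs E$ for the indicator function and the Lebesgue measure of a set $E$.

A \emph{Young function} is a continuous, convex, increasing function $F\colon[0,\infty)\to[0,\infty)$ such that $F(t)/t$ tends to $0$ as $t\searrow0$ and to $\infty$ as $t\to\infty$. The Orlicz space $\Ll_F$ consists of all $u\in\Ll^1$ for which
\[
  \norm u_F\coloneqq\inf\Bigl\{\lambda>0:\int_0^1F\bigl(\norm{u(s)}_U/\lambda\bigr)\dd s\le1\Bigr\}
\]
is finite, and $\Ee_F$ is the closure of the simple functions in $\Ll_F$. Since $F(t)\le tF(r)/r$ for $0\le t\le r$, a uniformly bounded sequence that converges in $\Ll^1$ also converges in $\Ll_F$. In particular, $\Ll^\infty\subset\Ee_F$.

Throughout, $K$ denotes \emph{the set $\ball_{\Ll^\infty}$ with the metric of $\Ll^1$}. It is closed in $\Ll^1$, as one sees by passing to almost everywhere convergent subsequences, so it is complete. The subset $\ball_{\Cc}$ is dense in $K$: approximate in $\Ll^1$ by continuous functions and compose these with the $2$-Lipschitz retraction $y\mapsto y/\max\{1,\norm y_U\}$ of $U$ onto $\ball_U$.

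\section{Small supports and linear maps on $\Ll^1$}\label{sec:lemmas}

For a linear map $S\colon\Ll^\infty\to X$ we consider the following property:
\begin{equation}\label{eq:small}
\begin{gathered}
  \text{for every $\epsilon>0$ there is $\delta>0$ such that}\\
  \norm{Sv}_X\le\epsilon\quad\text{for all $v\in K$ with }\abs{\{v\neq0\}}\le\delta.
\end{gathered}\tag{S}
\end{equation}

\subsection{Pointwise limits}

\begin{lemma}\label{lem:baire}
Let $(S_n)$ be a sequence in $\LL(\Ll^1,X)$ such that $Sv\coloneqq\lim_nS_nv$ exists in $X$ for every $v\in\Ll^\infty$. Then $S$ has property \eqref{eq:small}.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. The sets
\[
  K_N\coloneqq\{u\in K:\norm{S_nu-S_Nu}_X\le\epsilon/4\text{ for all }n\ge N\}
\]
are closed and cover $K$. By Baire's theorem, some $K_N$ contains a ball $\{u\in K:\norm{u-u_0}_1\le r\}$ with $u_0\in K$ and $r>0$.

Let $v\in K$ vanish outside a set $E$ with $\abs E\le r/2$, and put $w\coloneqq(1-\chi_E)u_0$. Both $w$ and $w+v$ belong to $K$ and agree with $u_0$ outside $E$. Their distance from $u_0$ is therefore at most $2\abs E\le r$, so both lie in $K_N$. Subtracting gives $\norm{S_nv-S_Nv}_X\le\epsilon/2$ for $n\ge N$, and hence
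\[
  \norm{Sv}_X\le\epsilon/2+\norm{S_N}_{\LL(\Ll^1,X)}\abs E.
\]
This is at most $\epsilon$ once $\abs E$ is small enough.
\end{proof}

\subsection{Boundedness on an Orlicz space}

\begin{lemma}\label{lem:young}
Let $X$ be continuously embedded in a Banach space $Y$. Suppose that $S\in\LL(\Ll^1,Y)$ maps $\Ll^\infty$ into $X$ and has property \eqref{eq:small}. Then $S$ maps $\Ll_F$ boundedly into $X$ for some Young function $F$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $\delta_k$ correspond to $\epsilon=2^{-k}$ in \eqref{eq:small}. Splitting $[0,1]$ into finitely many intervals of length at most $\delta_1$ shows that $M\coloneqq\sup_{v\in K}\norm{Sv}_X$ is finite. Set
\[
  F(t)\coloneqq t^2+\sum_{k=1}^\infty\frac{\max\{t-k,0\}}{\delta_k},\qquad t\ge0.
\]
The sum is locally finite and vanishes on $[0,1]$, so $F$ is a Young function. Also, $F(k+1)\ge1/\delta_k$.

Let $\norm u_F<1$, so that $\int_0^1F(\norm{u(s)}_U)\dd s\le1$. Partition $[0,1]$ into the sets
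\[
  E_0\coloneqq\{s:\norm{u(s)}_U<2\},\qquad E_k\coloneqq\{s:k+1\le\norm{u(s)}_U<k+2\},\quad k\ge1.
\]
For $k\ge1$, Chebyshev's inequality gives $\abs{E_k}\le1/F(k+1)\le\delta_k$. Therefore
\[
  \sum_{k=0}^\infty\norm{S(\chi_{E_k}u)}_X\le2M+\sum_{k=1}^\infty(k+2)2^{-k}=2M+4.
\]
Thus $\sum_kS(\chi_{E_k}u)$ converges in $X$. Its sum in $Y$ is $Su$, because $u=\sum_k\chi_{E_k}u$ in $\Ll^1$. Hence $Su\in X$ and $\norm{Su}_X\le2M+4$.
\end{proof}

\section{Main abstract results}\label{sec:main}

Let $X$, $U$, $T$, $A$ and $B$ be as in the introduction. The space $X_{-1}$ is the completion of $X$ for the norm $\norm{R(\lambda,A)\,\cdot\,}_X$, where $\lambda\in\rho(A)$. We keep the symbols $T$ and $A$ for the extended semigroup on $X_{-1}$ and its generator, whose domain is $X$. For integers $n$ above the growth bound of $T$, put $J_n\coloneqq nR(n,A)$. Cases a) and b) use only the following facts:
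\begin{equation}\label{eq:facts}
  \Phi_1\in\LL(\Ll^1,X_{-1}),\qquad J_n\in\LL(X_{-1},X),\qquad\norm{J_nx-x}_X\to0\quad\text{for }x\in X.
\end{equation}
The first is the triangle inequality for the Bochner integral. For the other two, see \cite[Sect.~II.5.a, Lem.~II.3.4]{EN}.

\subsection{Bounded inputs}

\begin{theorem}\label{thm:Linfty}
If $\Phi_1(K)\subset X$, then $\Phi_1$ has property \eqref{eq:small} and $B$ is $\Ll_F$-admissible for some Young function $F$. Moreover, $B$ is zero-class $\Ll^\infty$-admissible, and hence zero-class $\Cc$-admissible.
\end{theorem}

\begin{proof}
By \eqref{eq:facts}, the operators $J_n\Phi_1\in\LL(\Ll^1,X)$ converge to $\Phi_1$ pointwise on $\Ll^\infty$. Lemma~\ref{lem:baire} gives \eqref{eq:small}, and Lemma~\ref{lem:young} with $Y=X_{-1}$ gives $F$.

For $t\in[0,1]$, define $(\sigma_tu)(s)\coloneqq u(s-1+t)$ if $1-t\le s\le1$, and $(\sigma_tu)(s)\coloneqq0$ otherwise. Then $\Phi_tu=\Phi_1\sigma_tu$, and $\sigma_tu$ vanishes outside a set of measure $t$. So \eqref{eq:small} also gives the zero-class property.
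\end{proof}

\subsection{Weak compactness}\label{sec:wc}

\begin{theorem}[{cf.\ \cite[Thm.~3.7]{PS}}]\label{thm:wc}
If $B$ is $\Cc$-admissible and $\Phi_1\colon\Cc\to X$ is weakly compact, then all conclusions of Theorem~\ref{thm:Linfty} hold.
\end{theorem}

\begin{proof}
Choose a weakly compact set $W\subset X$ containing $\Phi_1(\ball_\Cc)$. The inclusion $X\to X_{-1}$ is bounded and linear, so $W$ is weakly compact, and therefore closed, in $X_{-1}$. Since $\Phi_1\colon K\to X_{-1}$ is continuous and $\ball_\Cc$ is dense in $K$, we get $\Phi_1(K)\subset W\subset X$. Now apply Theorem~\ref{thm:Linfty}.
\end{proof}

\subsection{State spaces without $c_0$}

For case c) we need the theorem of Bessaga and Pe\l czy\'nski \cite[Thm.~5]{BP}: \emph{if $X$ has no subspace isomorphic to $c_0$ and $(x_j)\subset X$ satisfies $\sum_j\abs{\spr{x_j}{x'}}<\infty$ for every $x'\in X'$, then $\sum_jx_j$ converges in $X$.}

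\begin{theorem}\label{thm:c0}
If $B$ is $\Cc$-admissible and $X$ has no subspace isomorphic to $c_0$, then all conclusions of Theorem~\ref{thm:Linfty} hold.
\end{theorem}

\begin{proof}
It suffices to show that the subspace $V\coloneqq\{u\in\Ll^\infty:\Phi_1u\in X\}$ equals $\Ll^\infty$. The constant $c\coloneqq\sup_n\norm{J_n}_{\LL(X)}\norm{\Phi_1}_{\LL(\Cc,X)}$ is finite. The inequality $\norm{J_n\Phi_1u}_X\le c$ holds on $\ball_\Cc$, and thus on $K$ by density. Letting $n\to\infty$ gives
\begin{equation}\label{eq:apriori}
  \norm{\Phi_1u}_X\le c\norm u_\infty,\qquad u\in V.
\end{equation}
Together with \eqref{eq:facts} and the completeness of $X$, this shows that $V$ is closed in $\Ll^\infty$.

We claim that $V$ contains every $u\in\Ll^\infty$ which is the pointwise sum of a sequence of disjointly supported functions $u_j\in V$. Given $x'\in X'$, choose scalars $\theta_j$ of modulus one with $\theta_j\spr{\Phi_1u_j}{x'}\ge0$. By \eqref{eq:apriori}, for every $N$,
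\[
  \sum_{j=1}^N\abs{\spr{\Phi_1u_j}{x'}}=\Bigl\langle\Phi_1\sum_{j=1}^N\theta_ju_j,\,x'\Bigr\rangle\le c\norm u_\infty\norm{x'}.
\]
Hence $\sum_j\Phi_1u_j$ converges in $X$. Its sum is $\Phi_1u$, because $u=\sum_ju_j$ in $\Ll^1$. This proves the claim.

Fix $y\in U$ and consider the Borel sets $E\subset[0,1]$ with $\chi_Ey\in V$. This family contains all intervals, since $\int_a^bT(s)By\dd s$ lies in the domain $X$ of the extended generator \cite[Lem.~II.1.3]{EN}. It is stable under complements by linearity, and under countable disjoint unions by the claim. By Dynkin's $\pi$--$\lambda$ theorem it contains all Borel sets.

Using the claim once more, we find that $V$ contains every countably valued function in $\Ll^\infty$. These functions are dense in $\Ll^\infty$, because strongly measurable functions are essentially separably valued. Thus $V=\Ll^\infty$.
\end{proof}

\begin{remark}
Reflexivity, nontrivial type and finite cotype pass to closed subspaces, and $c_0$ has none of these properties. So Theorem~\ref{thm:c0} applies, with arbitrary $U$, whenever $X$ has one of them. For $X=c_0$ the conclusion can fail: Kato's example \cite[Ex.~2.3]{JSW} is $\Cc$-admissible but not zero-class $\Cc$-admissible.
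\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Continuity of mild solutions}

The passage from $\Phi_1$ to the whole trajectory is known; cf.\ \cite[Prop.~5]{JSZ}. We include it because \cite{PS} poses the extension problem in this form.

\begin{corollary}
In each case of Theorem~\ref{thm:intro}, the map $u\mapsto(t\mapsto\Phi_tu)$ is bounded from $\Ee_F$ to $\Cc([0,1];X)$.
\end{corollary}

\begin{proof}
The shifts $\sigma_t$ are contractions on $\Ll_F$, so $\sup_{t\in[0,1]}\norm{\Phi_tu}_X\le\norm{\Phi_1}_{\LL(\Ll_F,X)}\norm u_F$. If $u$ is simple, then $t\mapsto\sigma_tu$ is continuous in $\Ll^1$ and bounded in $\Ll^\infty$, hence continuous in $\Ll_F$. Thus $t\mapsto\Phi_1\sigma_tu$ is continuous in $X$. The uniform estimate extends this to all $u\in\Ee_F$.
\end{proof}

\subsection{Maximal regularity and Baillon's theorem}

Let $B_0\in\LL(U,X)$. In the terminology of \cite{PS}, $A$ has \emph{$B_0$-structured $\Cc$-maximal regularity} if $u\mapsto A\int_0^{\,\cdot}T(\,\cdot-s)B_0u(s)\dd s$ is a bounded map from $\Cc$ to $\Cc([0,1];X)$. The resolvent limit below is obtained in \cite[Thm.~4.14]{PS} under the assumption that the larger space $X^{\odot\prime}$ contains no copy of $c_0$.

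\begin{corollary}
Suppose that $X$ has no subspace isomorphic to $c_0$ and that $A$ has $B_0$-structured $\Cc$-maximal regularity. Then, in the norm of $\LL(U,X)$,
\[
  \lim_{t\searrow0}T(t)B_0=B_0\qquad\text{and}\qquad\lim_{\lambda\to\infty}\lambda R(\lambda,A)B_0=B_0.
\]
\end{corollary}

\begin{proof}
Evaluation at time $1$ shows that $B\coloneqq AB_0\in\LL(U,X_{-1})$ is $\Cc$-admissible. By Theorem~\ref{thm:c0}, the admissibility is zero-class. For a constant input $y\in U$ we have $\Phi_ty=T(t)B_0y-B_0y$, which gives the first limit. For large $\lambda$,
\[
  \norm{\lambda R(\lambda,A)B_0-B_0}\le\int_0^\infty\mathrm e^{-r}\norm{T(r/\lambda)B_0-B_0}\dd r,
\]
and the second limit follows by dominated convergence.
\end{proof}

For $B_0=\id_X$, the first limit says that $T$ is uniformly continuous, so that $A$ is bounded. This is Baillon's theorem \cite{Bai}.

\appendix
\section{Appendix}
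\subsection{The uniform integrability criterion}

Let $X^\odot\subset X'$ be the subspace on which the adjoint semigroup is strongly continuous. Write $T^\odot$ for the restricted semigroup and $A^\odot$ for its generator, and put $D\coloneqq D(A^\odot)\cap\ball_{X^\odot}$. Since $D$ is dense in $\ball_{X^\odot}$, \cite[Thm.~1.3.5]{vN} provides $m\ge1$ with
\begin{equation}\label{eq:norming}
  \norm x_X\le m\sup_{x^\odot\in D}\abs{\spr x{x^\odot}},\qquad x\in X.
\end{equation}
Each $x^\odot\in D$ extends to a bounded functional on $X_{-1}$. The function $g\coloneqq B'T^\odot(\,\cdot\,)x^\odot$ is continuous with values in $U'$, and
\begin{equation}\label{eq:pairing}
  \spr{\Phi_1u}{x^\odot}=\int_0^1\spr{u(1-s)}{g(s)}\dd s,\qquad u\in\Ll^1.
\end{equation}
Let $G$ be the set of these functions $g$. It is \emph{uniformly integrable} if $\sup_{g\in G}\int_E\norm{g(s)}_{U'}\dd s\to0$ as $\abs E\to0$. The set considered in \cite[Thm.~3.4]{PS} lies between $G$ and its closure in $\Ll^1([0,1];U')$, so it is uniformly integrable exactly when $G$ is.

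\begin{proposition}
A $\Cc$-admissible operator $B$ is $\Ee_F$-admissible for some Young function $F$ if and only if $G$ is uniformly integrable.
\end{proposition}

\begin{proof}
If $B$ is $\Ee_F$-admissible, then $\Phi_1(K)\subset X$, so $\Phi_1$ has property \eqref{eq:small} by Theorem~\ref{thm:Linfty}. By \eqref{eq:pairing} and uniform approximation of $g$ by step functions,
\[
  \int_E\norm{g(s)}_{U'}\dd s=\sup\bigl\{\abs{\spr{\Phi_1v}{x^\odot}}:v\in K,\ v=0\text{ outside }1-E\bigr\}.
\]
Hence $G$ is uniformly integrable.

Conversely, let $G$ be uniformly integrable. Then $G$ is bounded in $\Ll^1([0,1];U')$, and Chebyshev's inequality shows that $\eta(r)\coloneqq\sup_{g\in G}\int_{\{\norm g>r\}}\norm{g(s)}_{U'}\dd s$ tends to zero as $r\to\infty$. By \eqref{eq:norming} and \eqref{eq:pairing},
\[
  \norm{\Phi_1u-\Phi_1v}_X\le m\bigl(r\norm{u-v}_1+2\eta(r)\bigr),\qquad u,v\in\ball_\Cc,\ r>0.
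\]
Thus $\Phi_1$ maps $\Ll^1$-Cauchy sequences in $\ball_\Cc$ to Cauchy sequences in $X$. By density and \eqref{eq:facts}, $\Phi_1(K)\subset X$, and Theorem~\ref{thm:Linfty} applies.
\end{proof}

In \cite[Thm.~3.4]{PS}, the ``only if'' part assumes that $U'$ has the Radon--Nikod\'ym property. That this assumption is unnecessary can also be read off from the proof of \cite[Prop.~2.1]{APS}.

\end{document}
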